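\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hn}[1]{\lVert #1\rVert_{\rm H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Dec}{\mathcal D}

\title{The space of equators has infinite Hofer diameter:\\
a proof without Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
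We give a short proof of the theorem of Polterovich and Shelukhin that the
iterates of some Hamiltonian diffeomorphism of the two-sphere carry an equator
to infinity at linear speed in Hofer's metric. We also recover their results on
large commutators and on a bi-Lipschitz embedding of the free group. In place
of Floer theory in a symmetric product, the proof uses one closed
pseudoholomorphic curve in $S^2\times S^2$ and a length--area estimate.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The setting and the statements}

Let $\omega$ be the round area form on the unit sphere $S^2\subset\R^3$, scaled
to have area one. The group $\Ham(S^2)$ consists of all diffeomorphisms
preserving $\omega$. A Hamiltonian $H$ defines vector fields $X_t$ by
$\iota_{X_t}\omega=-dH_t$, and its \emph{length} is
$\int_0^1(\max H_t-\min H_t)\,dt$. The Hofer norm $\hn\phi$ is the infimum of
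the lengths of Hamiltonians with time-one map $\phi$. It is invariant under
conjugation, so the metric $d_{\rm H}(\phi,\psi)=\hn{\psi^{-1}\phi}$ is
bi-invariant; see \cite{Pol01}. We write $[g,h]=ghg^{-1}h^{-1}$.

Let $\mathcal E$ be the set of \emph{equators}, that is, of unoriented smooth
simple closed curves that bisect the area. The group $\Ham(S^2)$ acts on
$\mathcal E$ by isometries of the metric
\[
d_{\mathcal E}(E,E')=\inf\{\hn\phi:\phi(E)=E'\}.
\]
The three theorems below are due to Polterovich and Shelukhin \cite{PS26}. Our
purpose is to give a simpler proof of the first.

\begin{theorem}\label{thm:equators}
There are $f\in\Ham(S^2)$, an equator $E_0$ and constants $c,C>0$ with
\[
c|m-n|\le d_{\mathcal E}(f^m(E_0),f^n(E_0))\le C|m-n|\qquad(m,n\in\Z).
\]
In particular, $(\mathcal E,d_{\mathcal E})$ has infinite diameter.
\end{theorem}

The proof passes through an estimate for commutators.

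\begin{theorem}\label{thm:commutators}
For some $A,B\in\Ham(S^2)$ and $c>0$, one has $\hn{[A^n,B^n]}\ge cn$ for all
$n\ge1$.
\end{theorem}

The last statement is a by-product and is not needed for the other two. For an
element $w$ of a free group with a given basis, let $\nu(w)$ be the least number
of conjugates of basis elements and their inverses whose product is $w$.

\begin{theorem}\label{thm:free}
There is a monomorphism $\Phi:F_2\to\Ham(S^2)$ with
\[
\tfrac1{3360}\,\nu(v^{-1}w)\le d_{\rm H}(\Phi(v),\Phi(w))\le3\,\nu(v^{-1}w)
\qquad(v,w\in F_2).
\]
\end{theorem}

\subsection{The idea of the proof}

Suppose that $\phi$ cyclically permutes four disjoint disks of area $q>1/5$, and
that $\phi^4$ is the identity on them. A Hamiltonian for $\phi$ defines an
almost complex structure on $\mathbb{CP}^1\times S^2$. Over a long annulus in
the base, the disks sweep out a single tube which winds four times around the
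annulus.

A holomorphic curve of bidegree $(4,k)$ can be made to pass through $5k+4$
points on the core of this tube. Its energy is at most about $k+4\hn\phi$. If
the curve merely crossed the tube, each of the points would cost energy $q$.
Since $5q>1$, this is too much as soon as $k$ exceeds a fixed multiple of
$\hn\phi$. So the curve runs along the tube over some circle in the base. To do
so it needs all four of its sheets, and therefore its braid over that circle is
the braid of the four disks. On the other hand, the sheets collide over at most
$6k$ points. Hence the braid of the disks is a product of at most $6k$ braids of
a very simple kind, and this bounds $\hn\phi$ from below.

The one deep input is the classical existence theorem for closed curves through
given points in $S^2\times S^2$ (Theorem~\ref{thm:GT}). It holds for every
compatible almost complex structure, so the argument needs no perturbations and
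no limits of curves. Both proofs of Theorem~\ref{thm:equators} in \cite{PS26}
rely instead on the link Floer theory of \cite{CHMSS22}. They involve a smoothed
symplectic form on the fourth symmetric product, Novikov weights along the
diagonal, a disk potential, and the selection of a continuation strip by
spectral invariants. None of these appears here.

\paragraph{Historical and bibliographical comments:}
The equator question is Problem~32 in \cite{MS17}. Khanevsky \cite{Kha09} solved
its analogue for diameters of a disk, and Serraille--Trifa \cite{ST26} related
it to linear relations among link quasimorphisms. Versions for other metrics
were proved by Brandenbursky--Shelukhin \cite{BS26} and, using pseudo-Anosov
maps, by Jia--Webb \cite{JW25}. Lower bounds for the Hofer norm in terms of the
braid of an invariant link were obtained by Morabito \cite{Mor25}, Chen
\cite{Che24} and Trifa \cite{Tri24}.

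The closest work is \cite{PS26}, where the question was settled. From it we take
the four large disks and the two twists, the passage to $\PSL(2,\Z)$, and the
strategy of bounding the number of collisions by the Hofer norm. The reduction
in Section~\ref{sec:reductions} and the idea of a noncommutative decoder are
also theirs. We prove everything that we use from that paper. Its remaining main
theorem, on the distance to autonomous maps, is deduced there from
Theorem~\ref{thm:equators}; we do not repeat that deduction.

Studying Hofer's norm through holomorphic curves in an associated fibration goes
back to Lalonde--McDuff and Polterovich; see \cite{Pol01}. Hutchings
\cite{Hut22} and Edtmair \cite{Edt22} used curves through many points as a
substitute for Floer homology. The comparison between the energy available per
point and the area that each point costs is modelled on the quantitative closing
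lemmas of \cite{EH21,Edt22}. Our decoder is a variant of Rolli's quasimorphisms
with values in a group with a bi-invariant metric \cite{Rol09}. Rolli also
considers compact targets, in the spirit of Kazhdan \cite{Kaz82}. What is new
here is the Slice Lemma~\ref{lem:slice}, in which a cyclic permutation of the
disks forces a closed curve to reproduce their braid, and its use for the
equator problem.

\paragraph{Organization of the paper:}
Section~\ref{sec:reductions} derives Theorem~\ref{thm:equators} from
Theorem~\ref{thm:commutators}. The Slice Lemma is proved in
Section~\ref{sec:curves}, and Section~\ref{sec:braids} turns it into a lower
bound for the Hofer norm. Section~\ref{sec:construction} proves
Theorem~\ref{thm:commutators}, which completes the proof of
Theorem~\ref{thm:equators}. Section~\ref{sec:free} treats
Theorem~\ref{thm:free}.

\paragraph{AI declaration.}
This paper, including its proofs, was produced by an AI system.

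\section{Reduction to commutators}\label{sec:reductions}

Let $(x,y,z)$ be the coordinates of $\R^3$. Put $E_0=\{x=0\}$, and let $Q$ be a
quarter turn about the $y$-axis. It is generated by $\pm y/8$, so
$\hn Q\le1/4$. The half turn $Q^2$ exchanges the two hemispheres bounded by
$E_0$. The following argument is that of \cite[\S2]{PS26}.

\begin{proof}[Proof of Theorem~\ref{thm:equators} assuming
Theorem~\ref{thm:commutators}]
Write $\mu(\phi)=d_{\mathcal E}(\phi(E_0),E_0)$. We claim that
\begin{equation}\label{eq:reduction}
\hn{[\phi,\psi]}\le2\mu(\phi)+2\mu(\psi)+6\qquad(\phi,\psi\in\Ham(S^2)).
\end{equation}
Grant this for the moment. Since $\mu$ is subadditive, the sequences
$\mu(A^n)/n$ and $\mu(B^n)/n$ converge to their infima. By
\eqref{eq:reduction} and Theorem~\ref{thm:commutators}, the two limits add up to
at least $c/2$. So for $f=A$ or $f=B$ we have
$cn/4\le\mu(f^n)\le n\hn f$ for all $n\ge1$. The theorem follows, because
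$d_{\mathcal E}(f^m(E_0),f^n(E_0))=\mu(f^{|m-n|})$.

To prove \eqref{eq:reduction}, fix $\varepsilon>0$. By the definition of $\mu$,
the map $\phi$ is within $\mu(\phi)+\varepsilon$ of a map preserving $E_0$.
Composing with $Q^2$ if necessary, we find a map $g$ which preserves both
hemispheres and satisfies $d_{\rm H}(\phi,g)\le\mu(\phi)+1/2+\varepsilon$.

Next we make $g$ the identity near $E_0$. In cylindrical coordinates
$(\theta,x)$, put $m_t(\theta,x)=(\theta,tx)$. The area-preserving germs
$m_t^{-1}gm_t$ along $E_0$, for $0<t\le1$, extend smoothly to $t=0$ by
$(\theta,x)\mapsto(\gamma(\theta),x/\gamma'(\theta))$, where $\gamma=g|_{E_0}$.
The circle map $\gamma$ is isotopic to the identity. Thus the germ of $g$ is
joined to the identity through area-preserving germs that preserve $E_0$. The
generating vector fields are tangent to $E_0$, so near $E_0$ they have
Hamiltonians vanishing on $E_0$. Cutting these off in a thin annulus gives a map
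$\chi$ with $\hn\chi<\varepsilon$ and $\chi=g$ near $E_0$.

Now $\chi^{-1}g=g_+g_-$, with $g_\pm$ supported in $\{\pm x>0\}$. Conjugation by
$Q^2$ moves $g_-$ a distance at most $2\hn{Q^2}\le1$ and carries its support
into $\{x>0\}$. Hence $\phi$ is within $\mu(\phi)+3/2+2\varepsilon$ of a map
supported in $\{x>0\}$. In the same way, $\psi$ is within
$\mu(\psi)+3/2+2\varepsilon$ of a map supported in $\{x<0\}$. These two maps
commute, and the commutator is $2$-Lipschitz in each variable. Letting
$\varepsilon\to0$ gives \eqref{eq:reduction}.
\end{proof}

\section{Input from pseudoholomorphic curves}\label{sec:curves}

The lune $\{x>0,\ z>0\}$ has area $1/4$. Inside it choose smooth closed disks
$D'$ and $D$ and a point $p$ such that
\[
p\in\operatorname{int}D',\qquad D'\subset\operatorname{int}D,\qquad
\operatorname{area}(D')=\tfrac6{25}.
\]
The four disjoint disks $Q^i(D)$ are called the \emph{caps}. Put
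$P=\{p,Qp,Q^2p,Q^3p\}$.

Let $Y=(\R\times\R/\Z)\cup\{\pm\infty\}$ be the Riemann sphere, with holomorphic
coordinate $s+it$ on the cylinder. Set $M=Y\times S^2$, and let $\pi:M\to Y$ be
the projection. A map $u:\Sigma\to M$ from a closed Riemann surface has
\emph{bidegree} $(d,k)$ if it represents
$d[Y\times\mathrm{pt}]+k[\mathrm{pt}\times S^2]$. Its \emph{slice} over
$\zeta\in Y$ is
\[
C_\zeta=\{v\in S^2:(\zeta,v)\in u(\Sigma)\}.
\]
Call an almost complex structure $J$ on $M$ \emph{fibered} if $\pi$ is
holomorphic and $J$ orients the fibers as $\omega$ does. For such $J$, the class
of bidegree $(d,k)$ has self-intersection $2dk$ and Chern number $2d+2k$. By a
\emph{braid} we mean a loop in the space of four-point subsets of $S^2$.

The goal of this section is the following lemma.

\begin{lemma}[Slice Lemma]\label{lem:slice}
Let $\phi\in\Ham(S^2)$ agree with $Q$ on the caps, and let $k>20\hn\phi$ be an
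integer. Then there are a fibered $J$, a closed connected $J$-holomorphic curve
of bidegree $(4,k')$ with $k'\le k$, and a number $s_0$ with the following
property. The slices $C_{(s_0,t)}$, $t\in\R/\Z$, form a braid which is freely
homotopic to $t\mapsto\phi_t(P)$, where $\{\phi_t\}_{t\in[0,1]}$ is an isotopy
from $\id$ to $\phi$.
\end{lemma}

\subsection{Curves through given points}

\begin{theorem}[Gromov, Taubes]\label{thm:GT}
Let $\Omega$ be a symplectic form on $M$ which is joined by a path of symplectic
forms to a sum of positive area forms on the factors. Let $J$ be any
$\Omega$-compatible almost complex structure, and let $d,k\ge1$. Then any
$dk+d+k$ points of $M$ lie in the image of a $J$-holomorphic map $u:\Sigma\to M$
of bidegree $(d,k)$. Here $\Sigma$ is a closed, possibly disconnected Riemann
surface, and $u$ is nonconstant on each component.
\end{theorem}

For the product complex structure this is linear algebra, since a polynomial of
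bidegree $(d,k)$ has $(d+1)(k+1)$ coefficients. In general it expresses the
nonvanishing of Taubes' Gromov invariant \cite{Tau96} for these classes, which
gives an embedded curve when $J$ and the points are generic; see
\cite[\S2.1]{MO15}. Gromov's compactness theorem \cite{Gro85} removes the
genericity, as recorded for instance in \cite[\S4.2]{Pra21}. We have normalized
the resulting nodal curve and discarded its constant components. The map $u$ may
be singular or multiply covered.

\subsection{The tube and the energy bound}

Let $\phi$ and $k$ be as in Lemma~\ref{lem:slice}. Choose a Hamiltonian $H$ for
$\phi$ of length $h<k/20$. After reparametrizing time, we may assume that $H$ is
$1$-periodic. Its flow then satisfies $\phi_{t+1}=\phi_t\phi$ for all $t\in\R$.
Let $j$ be the standard complex structure of $S^2$, and measure lengths in the
metric $\omega(\cdot,j\cdot)$. Put
\[
\delta=\operatorname{dist}(D',\partial D),\qquad \ell=5k/\delta^2 .
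\]
On $D$ we have $\phi_{t+i}=\phi_tQ^i$. Since $Q^4=\id$ and the caps are
disjoint, the map
\[
[-\ell,\ell]\times\R/4\Z\times D\longrightarrow M,\qquad
(s,t,w)\longmapsto\bigl(s,\ t\bmod1,\ \phi_t(w)\bigr)
\]
is a well-defined embedding. We call its image $T$ the \emph{tube}, and we use
$(s,t,w)$ as coordinates on $T$.

Choose a smooth function $\beta(s)$ which rises monotonically from $0$ to $1$ on
$[-\ell-1,-\ell]$, equals $1$ on $[-\ell,\ell]$, falls monotonically to $0$ on
$[\ell,\ell+1]$, and vanishes elsewhere. Call the planes spanned by $\partial_s$
and $\partial_t+\beta X_t$ \emph{horizontal}, and define $J$ on them by
\[
J\partial_s=\partial_t+\beta X_t .
\]
On the fibers, let $J$ be any smooth family of $\omega$-compatible complex
structures which equals $w^*j$ on $T$ and equals $j$ for $|s|\ge\ell+1$. Such a
family is obtained by patching fiberwise metrics with a partition of unity. The
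resulting $J$ extends over $s=\pm\infty$ and is fibered.

Consider the two-form
\[
\omega_{\rm v}=\omega-\beta\,dH_t\wedge dt
=\omega-d(\beta H\,dt)+\beta'H\,ds\wedge dt .
\]
It restricts to $\omega$ on the fibers, and its kernel is the horizontal plane
field. It is therefore nonnegative on $J$-complex lines. On $T$ the horizontal
planes are the kernel of $dw$, and so
\begin{equation}\label{eq:tube}
w:T\to D\ \text{ is $J$-holomorphic},\qquad \omega_{\rm v}|_T=w^*\omega .
\end{equation}

If $\sigma$ is a sufficiently large area form on $Y$, the closed form
\[
\Omega=\omega-d(\beta H\,dt)+\sigma
=\omega_{\rm v}+(\sigma-\beta'H\,ds\wedge dt)
\]
is symplectic and compatible with $J$. Scaling $H$ down to zero joins it to
$\omega+\sigma$ through symplectic forms. By Theorem~\ref{thm:GT}, there is a
$J$-holomorphic map $u:\Sigma\to M$ of bidegree $(4,k)$ whose image contains
$5k+4$ distinct points of the circle $\{s=0,\ w=p\}\subset T$.

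The map $\pi\circ u$ is holomorphic of total degree four. Bound $H$ above by
$\max H_t$ where $\beta'\ge0$, and below by $\min H_t$ where $\beta'\le0$.
Stokes' theorem then gives the energy bound
\begin{equation}\label{eq:energy}
\int_\Sigma u^*\omega_{\rm v}=k+\int_\Sigma u^*(\beta'H\,ds\wedge dt)
\le k+4h<\frac{6k}5 .
\end{equation}

\subsection{Key step: the curve runs along the tube}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
\emph{Step 1: two levels at which the curve is short.}
Call $s\in(-\ell,\ell)$ regular if the circle $\{s\}\times\R/\Z$ contains no
critical value of $\pi\circ u$. This excludes finitely many $s$, among them the
levels of all components that lie in a fiber. For regular $s$, the preimage
$\Gamma_s\subset\Sigma$ of this circle is a fourfold covering of it. Let
\[
L(s)=\int_{\Gamma_s\cap u^{-1}(\operatorname{int}T)}|\partial_t(w\circ u)|\,dt
\]
be the length that $w\circ u$ traces along $\Gamma_s$. By \eqref{eq:tube}, in
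the tube and away from the critical points of $\pi\circ u$, we have
$u^*\omega_{\rm v}=|\partial_t(w\circ u)|^2\,ds\wedge dt$. Elsewhere
$u^*\omega_{\rm v}\ge0$. The Cauchy--Schwarz inequality and \eqref{eq:energy}
give
\[
\int_{-\ell}^{\ell}L(s)^2\,ds\le4\int_\Sigma u^*\omega_{\rm v}<5k=\ell\delta^2 .
\]
Hence there are regular levels $s_-<0<s_+$ with $L(s_\pm)<\delta$.

\smallskip
\emph{Step 2: at one of these levels the curve meets $\{w\in D'\}\subset T$.}
Suppose that it does not. Then the holomorphic map
\[
w\circ u:\ \Sigma'=u^{-1}\{s_-<s<s_+,\ w\in\operatorname{int}D'\}
\longrightarrow\operatorname{int}D'
\]
is proper. It is nonconstant on every component of $\Sigma'$. Indeed, a
component on which it is constant would be compact, and so would be a component
of $\Sigma$. On it $\pi\circ u$ is not onto, hence constant, and then $u$ would
be constant too.

Thus $w\circ u$ is a finite branched covering of $\operatorname{int}D'$. Its
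degree is at least $5k+4$, because $p$ has at least that many preimages. By
\eqref{eq:tube},
\[
\int_\Sigma u^*\omega_{\rm v}\ge\int_{\Sigma'}(w\circ u)^*\omega
\ge(5k+4)\cdot\frac6{25}>\frac{6k}5 .
\]
This contradicts \eqref{eq:energy}.

\smallskip
\emph{Step 3: the braid at that level.}
We have found $s_0\in\{s_-,s_+\}$ and a circle $\gamma\subset\Gamma_{s_0}$ whose
image meets $\{w\in D'\}$. Since $L(s_0)<\delta$, this image cannot reach
$\{w\in\partial D\}$, so it stays in $T$. The covering $\gamma\to\R/\Z$
therefore factors through $\R/4\Z$. As $\Gamma_{s_0}$ has only four sheets,
$\gamma$ is all of $\Gamma_{s_0}$, and $\gamma\to\R/4\Z$ is a diffeomorphism.
So there is a loop $w_0:\R/4\Z\to D$ such that
\[
C_{(s_0,t)}=\bigl\{\phi_t\bigl(Q^iw_0(t+i)\bigr):i=0,1,2,3\bigr\}.
\]
These four points are distinct for every loop $w_0$ in $D$. Contracting $w_0$ to
$p$ gives a homotopy from this braid to $t\mapsto\phi_t(P)$.

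Finally, the component of $\Sigma$ containing $\gamma$ has degree four over $Y$.
The other components therefore map holomorphically to fibers. Discarding them
does not change the slices at the level $s_0$, and leaves a connected curve of
bidegree $(4,k')$ with $k'\le k$.
\end{proof}

\section{Braids, collisions, and the lower bound for Hofer's norm}
\label{sec:braids}

An orientation-preserving diffeomorphism of $(S^2,P)$ lifts to the torus that
doubly covers $S^2$ with branching over $P$. The action of the lift on first
homology is defined up to sign. This gives the standard homomorphism
\[
\rho:\Mod(S^2,P)\longrightarrow G=\PSL(2,\Z)
\]
on the mapping class group, whose elements may permute $P$; see
\cite[\S2.2]{FM12}. The Dehn twist about a curve that separates $P$ into two
pairs lifts to the product of the twists about two parallel curves. Its image is
therefore parabolic.

An element of $G$ is \emph{non-hyperbolic} if its trace has absolute value at
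most two. Let $\tau(g)$ be the least number of non-hyperbolic elements whose
product is $g$. This is a conjugation-invariant norm on $G$.

Given a braid $\{P_t\}$, choose an isotopy $\psi_t$ with $\psi_0=\id$ and
$\psi_t(P_0)=P_t$, and identify $(S^2,P_0)$ with $(S^2,P)$ preserving
orientation. The element $\rho(\psi_1)$ is the \emph{monodromy} of the braid.
Its conjugacy class depends only on the free homotopy class of the braid. On
braids with a fixed base point, the monodromy is an antihomomorphism. The braid
in Lemma~\ref{lem:slice} has monodromy conjugate to $\rho(\phi)$.

We use two textbook facts about pseudoholomorphic curves.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{The adjunction inequality} \cite[\S2.6]{MS12}. Let $u:\Sigma\to M$
be a closed connected $J$-holomorphic curve which is not multiply covered. Let
$N$ be the number of unordered pairs of distinct points of $\Sigma$ with the
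same image. Then $2N-\chi(\Sigma)\le[u]\cdot[u]-c_1([u])$.
\item \emph{The similarity principle} \cite[\S2.3]{MS12}. Let $F$ be a smooth
$\C$-valued function near $0\in\C$ which solves
$\partial_1F+I\partial_2F+VF=0$. Here $I$ and $V$ are smooth real $2\times2$
matrix functions with $I^2=-1$ and $I(0)=i$. Then either $F$ vanishes near $0$,
or $F(\eta)=c\eta^m+o(|\eta|^m)$ for some $c\ne0$ and some integer $m\ge0$.
\end{enumerate}

\begin{lemma}\label{lem:collisions}
Let $J$ be fibered, and let $u:\Sigma\to M$ be a closed connected
$J$-holomorphic curve of bidegree $(4,k)$. Suppose that some slice has four
points. Then at most $6k$ slices have fewer than four points. The braid of
slices over a small circle around any of these has non-hyperbolic monodromy.
\end{lemma}

\begin{proof}
The curve is not multiply covered, since otherwise every slice would have at
most two points. A slice with fewer than four points either lies over a critical
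value of $\pi\circ u$, or comes from one of the $N$ pairs in (i). By the
Riemann--Hurwitz formula there are at most $8-\chi(\Sigma)$ critical values. So
the number of such slices is at most
\[
8-\chi(\Sigma)+2N\le8+8k-(8+2k)=6k .
\]

Let $\zeta$ be a local coordinate on $Y$ centered at one of them. Near each
preimage of $\zeta=0$, the map $\pi\circ u$ has the form $\xi\mapsto\xi^e$ with
$e\le4$, so that $e$ divides $12$. Substitute $\xi=\epsilon\eta^{12/e}$ for each
$e$th root of unity $\epsilon$. This produces four $J$-holomorphic disks
$\eta\mapsto(\eta^{12},v_i(\eta))$, and for small $\eta\ne0$ the $v_i(\eta)$ are
the four distinct points of the slice over $\eta^{12}$.

Identify $S^2$ with $\C\cup\{\infty\}$, holomorphically for the complex structure
of the fiber over $\zeta=0$, in such a way that all $v_i(0)$ are finite. Since
$J$ is fibered, the $v_i$ solve one and the same equation
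\[
\partial_1v+I(\eta,v)\,\partial_2v+W(\eta,v)=0
\]
with smooth coefficients. Here $I$ is the complex structure of the fibers, so
$I(0,\cdot)=i$. By the mean value theorem, the difference of two solutions
satisfies a linear equation as in (ii). Hence each difference of two of the
$v_i$ is asymptotic to a nonzero monomial in $\eta$. It follows that the
cross-ratio of $v_1,\dots,v_4$ has a limit in $\C\cup\{\infty\}$ as $\eta\to0$.

Let $\eta$ run once around a small circle, and apply the M\"obius
transformations that take $v_1,v_2,v_3$ to $0,1,\infty$. They form a loop of
diffeomorphisms, so they preserve the conjugacy class of the monodromy. Now
three points are fixed. The fourth is the cross-ratio, and it moves within a
small disk containing at most one of the other three. The resulting mapping
class is a power of the Dehn twist about the boundary of this disk. Thus the
twelfth power of the monodromy around $\zeta=0$ is parabolic or trivial, and the
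monodromy itself cannot be hyperbolic.
\end{proof}

\begin{corollary}\label{cor:bound}
If $\psi\in\Ham(S^2)$ fixes the caps pointwise, then
\[
\tau(\rho(\psi))\le120\hn\psi+37 .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:slice} to $\phi=\psi Q$ and
$k=\lfloor20\hn\phi\rfloor+1\le20\hn\psi+6$. The circle $\{s=s_0\}$ bounds a
disk in $Y$. Its monodromy is therefore a product of conjugates of the
monodromies around those slices over the disk that have fewer than four points.
By Lemma~\ref{lem:collisions}, $\tau(\rho(\phi))\le6k\le120\hn\psi+36$. Finally,
$\rho(Q)$ has finite order, so $\tau(\rho(Q))\le1$.
\end{proof}

\section{The construction of large commutators}\label{sec:construction}

\subsection{The two twists}

Choose $\varepsilon>0$ so that the band $\{|x|\le\varepsilon\}$ misses the caps.
Let $r:[-1,1]\to[0,1]$ be a smooth function with $r(x)=0$ for
$x\le-\varepsilon$ and $r(x)+r(-x)=1$. Let $a$ rotate each circle
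$\{x=\mathrm{const}\}$ through the angle $2\pi r(x)$, and put $b=Qa^{-1}Q^{-1}$.
Both maps fix the caps pointwise. The map $a$ is generated by
$\pm\frac12\int_{-1}^xr$, so
\[
\hn a=\hn b\le\tfrac12 .
\]

Recall that $G$ is the free product $\langle S\rangle*\langle U\rangle$ of cyclic
groups of orders two and three, where
\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.
\]
Every non-hyperbolic element is conjugate to $S$, to $U^{\pm1}$, or to $(SU)^m$
for some $m\in\Z$.

The maps $a$ and $b$ are Dehn twists of opposite handedness about $\{x=0\}$ and
$\{z=0\}$. On the torus, a lift of one circle meets a lift of the other exactly
once. Taking two such lifts, suitably oriented, as the homology basis, we get
\begin{equation}\label{eq:twists}
\rho(a)=\begin{pmatrix}1&2\\0&1\end{pmatrix}=(SU)^2,\qquad
\rho(b)=\begin{pmatrix}1&0\\2&1\end{pmatrix}=(SU^{-1})^2 .
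\end{equation}

\subsection{A decoder that reads runs}

Each $g\in G$ has a unique reduced word, in which $S$ alternates with
$U^{\pm1}$. The \emph{code} of $g$ is the string of signs of the exponents of
$U$ in this word. A \emph{run} of a string is a maximal block of equal signs.
Its \emph{signed length} is $m$ for $m$ plus signs and $-m$ for $m$ minus signs.

Let $K$ be a group with a bi-invariant metric $d$, and write $|\cdot|$ for the
distance to the identity. Choose \emph{labels} $\lambda(m)\in K$ with
$|\lambda(m)|\le1$ for $m\ge1$, and put $\lambda(-m)=\lambda(m)^{-1}$. If the
runs of a string $c$ have signed lengths $m_1,\dots,m_l$, in this order, set
\[
\Dec(c)=\lambda(m_1)\cdots\lambda(m_l).
\]
Define $\Dec:G\to K$ by applying this rule to the code. Inverting $g$ reverses
its code and changes all the signs, an operation that we denote by
$c\mapsto\bar c$. Hence $\Dec(g^{-1})=\Dec(g)^{-1}$.

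\begin{lemma}\label{lem:decoder}
For all $g,h\in G$,
\[
d\bigl(\Dec(gh),\Dec(g)\Dec(h)\bigr)\le9,\qquad|\Dec(g)|\le28\,\tau(g).
\]
\end{lemma}

\begin{proof}
Write $c*c'$ for any string made of $c$, then at most one further sign, then
$c'$. The product $\Dec(c*c')$ arises from $\Dec(c)\Dec(c')$ by replacing at
most two labels at the junction with at most one. By bi-invariance, the two
products are at distance at most $3$.

When the reduced words of $g$ and $h$ are multiplied, a final segment of the
first cancels an initial segment of the second. After that, at most one merger
$U^{\pm1}U^{\pm1}=U^{\mp1}$ makes the word reduced. So the codes of $g$, $h$ and
$gh$ have the forms
\[
c_1*c_2,\qquad \bar c_2*c_3,\qquad c_1*c_3 .
\]
Applying the previous paragraph to each of them gives the first inequality.

If $e$ is $S$, $U^{\pm1}$ or $(SU)^m$, its code has at most one run, so
$|\Dec(e)|\le1$. By the first inequality, $\Dec(heh^{-1})$ is within $18$ of a
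conjugate of $\Dec(e)$. Thus $|\Dec|\le19$ on non-hyperbolic elements. On a
product of $n$ of them, $|\Dec|\le19n+9(n-1)\le28n$.
\end{proof}

Together with Corollary~\ref{cor:bound}, this shows that every $\psi$ in the
group generated by $a$ and $b$ satisfies
\begin{equation}\label{eq:main}
|\Dec(\rho(\psi))|\le3360\hn\psi+1036 .
\end{equation}
The constants do not depend on $K$ or on the labels.

\subsection{The estimate for commutators}

\begin{proof}[Proof of Theorem~\ref{thm:commutators}]
Put $A=a^2b$ and $B=a^3b$, and fix $n\ge1$. Let $K$ be the group of unit
quaternions, with the round metric scaled so that great circles have length
$4n$. Choose the labels
\[
\lambda(4)=\exp\frac{\pi\mathbf i}{2n},\qquad
\lambda(6)=\exp\frac{\pi\mathbf j}{2n},\qquad
\lambda(m)=1\ \text{ for all other }m\ge1 .
\]
By \eqref{eq:twists}, the runs in the code of $\rho(A^n)$ have signed lengths
$4,-2$, repeated $n$ times. For $\rho(B^n)$ they are $6,-2$, repeated $n$ times.
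Hence $\Dec(\rho(A^n))=\mathbf i$ and $\Dec(\rho(B^n))=\mathbf j$.

By Lemma~\ref{lem:decoder}, $\Dec(\rho([A^n,B^n]))$ is within $27$ of
$[\mathbf i,\mathbf j]=-1$, and $-1$ is at distance $2n$ from the identity. So
\eqref{eq:main} gives
\begin{equation}\label{eq:commutator}
\hn{[A^n,B^n]}\ge\frac{2n-1063}{3360}\ge\frac n{1680}-1\qquad(n\ge1).
\end{equation}
If $A$ and $B$ are replaced by their $3360$th powers, the lower bound becomes
$2n-1\ge n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:equators}.

\begin{remark}
Section~\ref{sec:reductions} uses only the asymptotic slope in
\eqref{eq:commutator}. Thus Theorem~\ref{thm:equators} holds for $E_0=\{x=0\}$
and for one of the two maps $f=a^2b$ and $f=a^3b$, with $c=1/6720$ and $C=2$.
\end{remark}

\section{A further result: embedding the free group}\label{sec:free}

We use the following fact \cite[Propositions~2.1 and~2.5]{BGKM16}. Given any
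word for an element $w$ of a free group, $\nu(w)$ is the smallest number of
letters whose removal leaves a word for the identity. In particular, the norm
$\nu$ of $F_3=\langle x_1,x_2,x_3\rangle$ restricts to that of
$F_2=\langle x_1,x_2\rangle$. The third generator will serve to remove the
additive constant in \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Define $\Phi:F_3\to\Ham(S^2)$ by
\[
\Phi(x_i)=(b^{7i}a^7)\,ba^{i+2}b\,(b^{7i}a^7)^{-1}.
\]
For $i=1,2$ this map has norm at most $3$, which gives the upper bound on $F_2$.
Take $K=F_3$ with the norm $\nu$. Put $\lambda(2i+4)=x_i$ for $i=1,2,3$, and
$\lambda(m)=1$ for all other $m\ge1$. We claim that
\begin{equation}\label{eq:exact}
\Dec(\rho(\Phi(w)))=w\qquad(w\in F_3).
\end{equation}

Substitute the words $\Phi(x_i)$ into the reduced word $w$, and reduce freely to
an alternating product of nonzero powers of $a$ and $b$. Each letter
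$x_i^{\pm1}$ contributes one power $a^{\pm(i+2)}$, and the exponents of both its
neighbors have the same sign as its own. Every other power either has exponent
divisible by $7$, or equals $b^{\pm1}$ or $b^{\pm2}$ and has a neighbor whose
exponent has the same sign.

By \eqref{eq:twists}, the codes of $\rho(a^m)$ and $\rho(b^m)$ are single runs
of signed lengths $2m$ and $-2m$. If two neighboring exponents have the same
sign, the two runs have opposite signs and are simply concatenated. If the
exponents have opposite signs, the runs have the same sign, and the two signs at
the junction merge into one sign of the other kind. In our product no run is
used up by these mergers, so each merged sign is a run of length one. The powers
$a^{\pm(i+2)}$ give runs of signed length $\pm(2i+4)$. All other runs have
length at most $4$ or at least $12$. This proves \eqref{eq:exact}, and
\eqref{eq:main} now gives
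\begin{equation}\label{eq:coarse}
\nu(w)\le3360\hn{\Phi(w)}+1036\qquad(w\in F_3).
\end{equation}

Let $w\in F_2$ and $n\ge1$, choose $m>n\nu(w)$, and put
$W=(x_3^mw)^nx_3^{-mn}$. This is a product of $n$ conjugates of $w$, so
$\nu(W)<m$ and $\hn{\Phi(W)}\le n\hn{\Phi(w)}$. Remove $\nu(W)$ letters from $W$
so as to leave a word for the identity. Each block $x_3^m$ keeps at least one
letter. By the normal form in $F_2*\langle x_3\rangle$, what remains of each
copy of $w$ must be trivial. Hence $\nu(W)\ge n\nu(w)$. Apply \eqref{eq:coarse}
to $W$, divide by $n$, and let $n\to\infty$. The result is
$\nu(w)\le3360\hn{\Phi(w)}$. Applied to $v^{-1}w$, this is the required lower
bound, and it shows that $\Phi$ is injective on $F_2$.
\end{proof}

\end{document}
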